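\documentclass[11pt]{article}
\usepackage[paper=letterpaper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\crand}{c_{\mathrm{rand}}}
\newcommand{\cdet}{c_{\mathrm{det}}}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title{Exploring an Infinite Space in Optimal Time\\ Takes Logarithmically Many Scouts}
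\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A team of $c$ scouts searches $\bbZ^d$ for a hidden target. Each scout is a probabilistic finite automaton that senses only the scouts at its own position. Cohen, Emek, Louidor and Uitto conjectured that a finite mean hitting time requires $d+1$ scouts, but three turned out to be enough in every dimension. We prove that the size of the team does grow with the dimension once the search has to be efficient, and we determine the rate. The least number of scouts that find a target at distance $D$ in the optimal expected time $O(D^d)$ lies between $\lceil\log_2 d\rceil$ and $\lceil\log_2 d\rceil+2$. For deterministic scouts we determine this number up to one, and exactly for half of all dimensions, including the powers of two. For $4\le c\le\log_2 d-1$, the best search time is $D^{d(1+\Theta(2^{-c}))}$. The lower bounds rest on an estimate for the range of an arbitrary number of interacting randomized scouts.
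\end{abstract}

\section{Introduction}

\paragraph{Model and Contribution.}
We work in the model of Cohen, Emek, Louidor and Uitto~\cite{CELU}. A \emph{scout protocol} on $\bbZ^d$ governs $c$ scouts $u^1,\dots,u^c$, which start at the origin in prescribed states from a finite set $\cS$. The position of $u^i$ at time $n$ is denoted by $X^i_n$. In every round, each scout observes the set of states held by the other scouts at its own grid point. It then draws a new state and a move in $\{-1,0,1\}^d$ from a distribution that depends only on its current state and on the observed set. All draws are made independently. The protocol is \emph{deterministic} if these distributions are point masses. The \emph{hitting time} $\tau_x$ is the first time at which some scout stands at $x\in\bbZ^d$.

We write $\|\cdot\|$ for the $\ell_\infty$ norm and call a translate of $\{-D,\dots,D\}^d$ a \emph{box of radius $D$}. Constants denoted by $C$ or hidden in $O(\cdot)$ may depend on $d$ and on the protocol, and may change from line to line. Unless stated otherwise, they depend on nothing else.

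How does the number of scouts needed for the search depend on the dimension? It was proved in~\cite{CELU} that for $d\le 2$ one needs $d+1$ scouts to have $\bbE\tau_x<\infty$ for all $x$, and the same was conjectured for every $d$. Dobrev, Narayanan, Opatrny and Pankratov~\cite{DNOP} refuted the conjecture with a protocol for three scouts, whose time bound is exponential in $\|x\|$. This leaves the question of how many scouts an \emph{efficient} search needs.

Say that a protocol has \emph{exponent} $\alpha$ if $\bbE\tau_x=O(\|x\|^\alpha)$. The scouts visit at most $c(T+1)$ points in $T$ rounds, so $\alpha\ge d$. A protocol with exponent $d$ is called \emph{optimal}. Let $\crand(d)$ be the least number of scouts in an optimal protocol on $\bbZ^d$, and let $\cdet(d)$ be the least number in a deterministic one. Our main result determines both up to an additive constant.

\begin{maintheorem}\label{thm:A}
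For every $d\ge2$,
\[
\lceil\log_2 d\rceil\;\le\;\crand(d)\;\le\;\cdet(d)\;\le\;\lceil\log_2 d\rceil+2 .
\]
Moreover, $\cdet(d)\ge\lceil\log_2\frac{d+1}{3}\rceil+3$. In particular, $\cdet(d)\ge\lceil\log_2 d\rceil+1$ for all $d\ge 2$, and $\cdet(d)=m+2$ whenever $\frac34\cdot2^m\le d\le 2^m$ for an integer $m\ge1$.
\end{maintheorem}

Thus no fixed number of scouts searches every grid in optimal time, and randomization saves at most two scouts. The second theorem gives the price of using a smaller team: each additional scout essentially halves the excess in the exponent.

\begin{maintheorem}\label{thm:B}
Let $d\ge2$. If a protocol with $c$ scouts has exponent $\alpha$, then
\begin{equation}\label{e:alpha}
\alpha\,(1-2^{1-c})\;\ge\; d-2 .
\end{equation}
For every $c\ge4$, there is a deterministic protocol with $c$ scouts and exponent $d+\lceil 2^{4-c}d\rceil$. Consequently:
\begin{enumerate}
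\item[(i)] for $4\le c\le\log_2 d-1$, the infimum of the attainable exponents lies between $d(1+2^{-c})$ and $d(1+17\cdot2^{-c})$;
\item[(ii)] for $0<\epsilon\le1$, the least number of scouts that attains exponent $(1+\epsilon)d$ in every dimension lies between $\log_2(1/\epsilon)+1$ and $\lceil\log_2(1/\epsilon)\rceil+5$.
\end{enumerate}
\end{maintheorem}

The same threshold appears when distance is restricted instead of time. Call a deterministic protocol \emph{local} if it hits every $x$ before any scout gets farther than $O(\|x\|)$ from the origin.

\begin{maintheorem}\label{thm:C}
For $d\ge2$, the least number of scouts in a local deterministic protocol on $\bbZ^d$ lies between $\lceil\log_2(d+1)\rceil$ and $\lceil\log_2 d\rceil+2$. The upper bound is attained by a protocol that is also optimal.
\end{maintheorem}

We do not close the remaining additive gaps. The first deterministic case left undecided by Theorem~\ref{thm:A} is $\cdet(5)\in\{4,5\}$.

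\paragraph{Related Work.}
Collaborative search of the plane was modeled by Feinerman et al.~\cite{FKLS} and adapted to finite automata by Emek et al.~\cite{ELUW}. The question of the smallest team was raised in~\cite{ELSUW}, where three scouts were shown to suffice in the plane. Matching lower bounds were proved in~\cite{CELU} for randomized scouts, and by Brandt, Uitto and Wattenhofer~\cite{BUW} for the deterministic semi-synchronous variant, in which four scouts are needed.

The closest works to ours are \cite{DNOP} and the paper of Brandt, Portmann and Uitto~\cite{BPU}. Besides refuting the conjecture, Dobrev et al.\ gave an optimal protocol with four scouts on $\bbZ^3$ and a polynomial time protocol with five scouts on $\bbZ^d$. They also gave a protocol with $O(\sqrt d)$ scouts that stays within twice the distance of the target, and proved that three deterministic scouts on $\bbZ^3$ must travel to distance $\Omega(D^{3/2})$ to find all targets at distance $D$. Brandt et al.\ showed that three deterministic scouts explore every $\bbZ^d$ and that four attain exponent $2d$. The latter bound is the case $c=4$ of the upper bound in Theorem~\ref{thm:B}. Theorem~\ref{thm:C} reduces $O(\sqrt d)$ to $\log_2 d+O(1)$, with a constant depending on $d$ in place of the factor two. To our knowledge, no earlier result excludes an optimal or a local protocol with four scouts in any dimension.

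Disser, Hackfeld and Klimm~\cite{DHK} proved that $\Theta(\log\log n)$ pebbles or deterministic agents are necessary and sufficient for exploring all $n$-vertex graphs. Their algorithm stores information in the positions of pebbles along a recursively generated walk. Our protocols use this idea, in a form that spends one scout per level and loses only a constant factor in time. Their lower bound builds a trap graph for the given automata, which is not an option when the graph is $\bbZ^d$.

We borrow two further tools. One is the stack of~\cite{DNOP}, used in Section~\ref{s:fewer}. The other is the device, used throughout~\cite{CELU}, of observing scouts at their returns to a fixed state in order to obtain a random walk. Our estimate for such walks is related to work on the dimension of the range of a random walk; see~\cite{GKKR}. We need it uniformly over all step distributions, and we prove it from scratch.

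\paragraph{Paper Organization.}
Section~\ref{s:main} proves the lower bound for randomized scouts, using a random walk estimate that is deferred to Section~\ref{s:walk}. Section~\ref{s:det} adapts the argument to deterministic scouts. The protocols are constructed in Section~\ref{s:upper}, which can be read independently.

\section{Any Number of Scouts on $\bbZ^d$}\label{s:main}

Let $\cR_T$ be the set of points visited by the scouts up to time $T$. This section proves the following estimate, whose exponents do not depend on $d$.

\begin{theorem}\label{thm:range}
For every protocol with $c$ scouts on $\bbZ^d$, every box $B$ of radius $D\ge1$ and every integer $T\ge8$,
\[
\bbE\,|\cR_T\cap B|\;\le\; C\,D^2\,T^{1-2^{1-c}}\log^2T .
\]
\end{theorem}

The randomized lower bounds follow at once. Suppose that the protocol has exponent $\alpha$, and let $B$ be centered at the origin. By Markov's inequality there is $T=O(D^\alpha)$ such that each point of $B$ is visited by time $T$ with probability at least $1/2$. Hence
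\[
D^d\le C\,D^{2+\alpha(1-2^{1-c})}\log^2D\qquad\text{for all } D\ge2,
\]
which gives~\eqref{e:alpha}. For $\alpha=d$, inequality~\eqref{e:alpha} reads $d\le2^c$, so $\crand(d)\ge\lceil\log_2d\rceil$.

\subsection{Top Level Proof}\label{s:top}

The relative positions of the scouts are their only unbounded memory, and they can read this memory only by meeting. We show that a group which links up through meetings at times $t_2,\dots,t_j$ has, in effect, only $t_2\cdots t_j$ arrangements available. Each arrangement is good for about $D^2$ new points of $B$. To keep making progress, the group must therefore meet another scout within about $t_{j+1}=D^2t_2\cdots t_j$ rounds. This recursion squares the time scale with each scout, which is the source of the term $2^{1-c}$.

Realize the process using independent uniform random variables, one for each scout and each round, which we call \emph{coins}. A \emph{team} is a nonempty set of scouts. A \emph{configuration} of a team specifies the position and the state of each member, and a \emph{formation} is a configuration up to translation. The \emph{isolated run} of a team $A$ from time $m$ is obtained by deleting all other scouts at time $m$ and continuing with the same coins. We also consider isolated runs from arbitrary configurations.

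Two scouts are \emph{in contact} when they occupy the same point. The \emph{contact graph} on a time interval joins two scouts if they are in contact at some time in that interval. An isolated run of $A$ agrees with the true run for as long as $A$ has no contact with the other scouts.

Fix integers $1\le t_2\le t_3\le\dots\le t_{c+1}$, to be chosen later, and put
\[
t_1:=0,\qquad N_1:=1,\qquad N_j:=t_2t_3\cdots t_j\quad(2\le j\le c).
\]
None of the constants below depends on these integers.

\begin{definition}
A team of $j$ scouts \emph{assembles at time $n$} if, for each $l=2,\dots,j$, the contact graph of its members on $[n,n+t_l]$ has at most $j-l+1$ components. A single scout always assembles.
\end{definition}

For a formation $s$ of a team, let $w(s)$ be the probability that the isolated run started from $s$ assembles at time $0$. There are infinitely many formations, but their total weight is small.

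\begin{proposition}\label{prop:count}
For every team of $j$ scouts, $\sum_s w(s)\le CN_j$, where $s$ ranges over all formations of the team.
\end{proposition}

Now fix $B$ and $T$, a team $A$ and a scout $u^i\in A$. In an isolated run of $A$, call a time $n$ \emph{fresh} if $X^i_n$ is a point of $B$ that $u^i$ has not occupied earlier in this run. Call $n$ \emph{marked} if it is fresh, $A$ assembles at time $n$, and at most $T$ rounds have elapsed since the start of the run.

\begin{proposition}\label{prop:tail}
Let $|A|=j$. There is $L_j\le CN_jD^2\log T$ such that, for every initial configuration, the number $Z$ of marked times in the isolated run of $A$ satisfies
\[
\bbP(Z\ge kL_j)\le2^{-k},\qquad k=0,1,\dots
\]
\end{proposition}

Let $Z^{i,A}_m$ be the number of marked times in the isolated run of $A$ from time $m$. The next lemma holds for every outcome of the coins.

\begin{lemma}\label{lem:cover}
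We have
\begin{equation}\label{e:cover}
|\cR_T\cap B|\;\le\;\sum_{A}\sum_{u^i\in A}\Big(\frac{T}{t_{|A|+1}}+1\Big)\max_{0\le m\le T}Z^{i,A}_m .
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in\cR_T\cap B$, put $n:=\tau_x$, and choose a scout $u^i$ that is at $x$ at time $n$. Let $K(t)$ be the component of $u^i$ in the contact graph of the true run on $[n,n+t]$. Let $j\ge1$ be the least index with $|K(t_{j+1})|\le j$; it exists because $j=c$ qualifies. Set $A:=K(t_{j+1})$.

By minimality, $|K(t_l)|\ge l$ for $2\le l\le j$, and $K(t_l)\subseteq A$. It follows that $|A|=j$ and that $A$ assembles at time $n$. Also, $A$ has no contact with other scouts during $[n,n+t_{j+1}]$. We assign the time $n$ to the pair $(i,A)$. Different points give different times for the same pair, so it suffices to count the times assigned to each pair.

Fix $(i,A)$. Let $m_1$ be its first assigned time, and let $m_{k+1}$ be its first assigned time after $m_k+t_{j+1}$. There are at most $T/t_{j+1}+1$ such times, and every assigned time $n$ lies in one of the intervals $[m_k,m_k+t_{j+1}]$. Both $m_k$ and $n$ are assigned, so $A$ has no outside contact during $[m_k,n+t_{j+1}]$. On this interval the true run of $A$ agrees with its isolated run from time $m_k$. Therefore $n$ is marked in that run, and~\eqref{e:cover} follows.
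\end{proof}

We can now prove Theorem~\ref{thm:range}. The coins used from time $m$ on are independent of the configuration at time $m$, so Proposition~\ref{prop:tail} applies to each $Z_m^{i,A}$. With $j=|A|$, the union bound gives
\[
\bbE\max_{0\le m\le T}Z^{i,A}_m\;\le\; L_j\sum_{k\ge0}\min\{1,(T+1)2^{-k}\}\;\le\; CN_jD^2\log^2T .
\]
Choose
\[
M:=\big\lceil T^{2^{1-c}}\big\rceil,\qquad t_l:=M^{2^{l-2}}\quad(2\le l\le c+1).
\]
Then $N_j=M^{2^{j-1}-1}=t_{j+1}/M$ for $1\le j\le c$. Taking expectations in~\eqref{e:cover},
\[
\bbE|\cR_T\cap B|\;\le\; CD^2\log^2T\,\Big(\frac TM+M^{2^{c-1}-1}\Big)\;\le\; CD^2\,T^{1-2^{1-c}}\log^2T . \tag*{$\square$}
\]

\subsection{Few Formations Can Assemble Quickly}

We prove Proposition~\ref{prop:count}. The idea is that, once the coins are fixed, a formation can be recovered from the times at which its members first link up.

\begin{proof}[Proof of Proposition~\ref{prop:count}]
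Use the same coins for all initial formations. By Tonelli's theorem, it is enough to show that for every outcome of the coins, at most $CN_j$ formations assemble at time $0$.

Given such a formation, scan the times $n=0,1,\dots,t_j$, and at each time scan the pairs of scouts in a fixed order. List a pair, together with $n$, if its two scouts are in contact at time $n$ and are not yet connected through previously listed pairs. The pairs listed up to time $n$ span the components of the contact graph on $[0,n]$. Since the team assembles, the list has $j-1$ entries, and the time of the $(l-1)$-st entry is at most $t_l$. The \emph{record} of the formation consists of this list and the initial states. The number of possible records is at most
\[
|\cS|^j\,j^{2j}\prod_{l=2}^j(t_l+1)\le CN_j .
\]

It remains to show that the record determines the formation. Consider two runs $X$ and $\widetilde X$ with the same record, and put $\delta^i:=X^i_0-\widetilde X^i_0$. For each $n\le t_j$, the contact graphs of the two runs on $[0,n]$ have the same components. We claim that for each such $n$:
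\begin{enumerate}
\item[(a)] every scout $u^i$ has the same state in both runs at time $n$, and $X^i_n-\widetilde X^i_n=\delta^i$;
\item[(b)] $\delta^i$ is constant on each component of the contact graph on $[0,n]$.
\end{enumerate}

Statement (a) holds for $n=0$. If (a) holds up to time $n$, then so does (b). Indeed, a listed pair is in contact in both runs at its listed time, so its two scouts have the same value of $\delta$.

Now assume (a) and (b) at time $n$. Two scouts that are in contact at time $n$ in either run belong to the same component. They have the same value of $\delta$, so they are in contact in both runs. Every scout therefore makes the same observation in the two runs. It uses the same coin, and so it makes the same transition. This proves (a) at time $n+1$, and the claim follows by induction.

At time $t_j$ there is only one component. Thus all $\delta^i$ are equal, and the two initial configurations are translates of each other.
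\end{proof}

\subsection{An Isolated Team Runs Out of New Points}

We prove Proposition~\ref{prop:tail} using the following estimate, which is established in Section~\ref{s:walk}. A \emph{killed random walk} is specified by a measure $\mu$ on $\bbZ^d$ of total mass at most one. At each step it moves by $x$ with probability $\mu(x)$, and it is killed with the remaining probability.

\begin{lemma}\label{lem:walk}
There is a constant $C$, depending only on $d$, with the following property. For every killed random walk on $\bbZ^d$, every starting point, every box $B$ of radius $D\ge1$ and every integer $T\ge8$, the expected number of distinct points of $B$ visited within $T$ steps is at most $CD^2\log T$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
Let the run start at time $0$. Whether $n$ is fresh is decided by the history up to time $n$. Given that history, the team assembles at time $n$ with probability $w(s)$, where $s$ is its current formation. Hence
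\[
\bbE Z=\sum_s w(s)\;\bbE\big|\{n\le T:\ n\text{ is fresh and the formation at time $n$ is }s\}\big| .
\]

Fix $s$ and observe $u^i$ at the successive times at which the formation is $s$. By the strong Markov property and translation invariance, these positions form a random walk, killed when $s$ does not occur again. The walk makes at most $T$ steps by time $T$, and the fresh times give distinct points of $B$ in its range. Lemma~\ref{lem:walk} and Proposition~\ref{prop:count} yield
\begin{equation}\label{e:mean}
\bbE Z\le K:=CN_jD^2\log T
\end{equation}
for every initial configuration.

To pass from the mean to the tail, we use a restart argument in the style of Khas'minskii's lemma. Put $L_j:=t_j+\lceil2K\rceil$. Since $t_j\le N_j$, this number has the required size, and $\bbP(Z\ge L_j)\le1/2$ by~\eqref{e:mean}.

For an integer $z\ge1$, let $\sigma$ be the $z$-th marked time plus $t_j$, with $\sigma=\infty$ if $Z<z$. Whether a time $n$ is marked is known at time $n+t_j$, so $\sigma$ is a stopping time. At most $z+t_j$ marked times precede $\sigma$. Every marked time from $\sigma$ on is also marked for the run restarted at $\sigma$. On the event $Z\ge z+L_j$, the restarted run therefore has at least $2K$ marked times. By the strong Markov property, \eqref{e:mean} and Markov's inequality,
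\[
\bbP(Z\ge z+L_j)\le\tfrac12\,\bbP(\sigma<\infty)=\tfrac12\,\bbP(Z\ge z).
\]
Iterating this bound completes the proof.
\end{proof}

\section{A Random Walk Range Estimate}\label{s:walk}

The walks to which Lemma~\ref{lem:walk} was applied are produced by an arbitrary protocol. They may be asymmetric, degenerate or heavy tailed, and they vary with the formation. The proof therefore makes no assumption on $\mu$.

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
Assume that the walk starts at $0$, and let $z$ be the center of $B$. Define
\[
\nu:=(1-1/T)\,\mu,\qquad G:=\sum_{n\ge0}\nu^{*n},\qquad
\widehat\nu(\theta):=\sum_x\nu(x)\rme^{\rmi\langle\theta,x\rangle},\qquad\psi:=1-\widehat\nu .
\]
Then $G$ is summable with Fourier transform $1/\psi$, and $\Real\psi\ge1/T$. Decomposing at the first visit to $x$ and using $(1-1/T)^T\ge1/4$, we see that $x$ is visited within $T$ steps with probability at most $4G(x)/G(0)$. It is thus enough to prove
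\begin{equation}\label{e:green}
\sum_{x\in B}G(x)\le CD^2\,G(0)\log T .
\end{equation}

\smallskip\noindent\emph{Step 1: passing to low frequencies.}
Let $\Theta$ be the sum of two independent vectors, each uniform on $[-\frac1{2D},\frac1{2D}]^d$. Its density is at most $D^d$ and vanishes outside $[-\frac1D,\frac1D]^d$. The function
\[
f(x):=\bbE\,\rme^{\rmi\langle\Theta,x\rangle}=\prod_{k=1}^d\Big(\frac{\sin(x_k/2D)}{x_k/2D}\Big)^2
\]
is nonnegative, and it is at least $2^{-d}$ when $\|x\|\le D$. Therefore
\begin{equation}\label{e:step1}
2^{-d}\sum_{x\in B}G(x)\le\sum_xG(x)f(x-z)=\bbE\,\frac{\rme^{-\rmi\langle\Theta,z\rangle}}{\psi(\Theta)}\le\int_{[-1,1]^d}\frac{\rmd\theta}{|\psi(\theta/D)|} .
\end{equation}

\smallskip\noindent\emph{Step 2: rescaling.}
For a complex number $\omega$ of modulus one,
\[
\big|(1-\omega^D)-D(1-\omega)\big|=|1-\omega|\,\Big|\sum_{k=0}^{D-1}(\omega^k-1)\Big|\le\frac{D(D-1)}2|1-\omega|^2=D(D-1)\Real(1-\omega).
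\]
Write $\psi(\theta)=\kappa+\sum_x\nu(x)(1-\rme^{\rmi\langle\theta,x\rangle})$, where $\kappa:=1-\nu(\bbZ^d)>0$. Applying the last inequality to each term, and using $(D-1)\kappa\le D(D-1)\kappa$, gives
\[
|\psi(D\theta)-D\psi(\theta)|\le D(D-1)\Real\psi(\theta).
\]
Hence, for all $\theta\in\bbR^d$,
\begin{equation}\label{e:step2}
|\psi(D\theta)|\le D^2|\psi(\theta)| .
\end{equation}

\smallskip\noindent\emph{Step 3: comparison with $G(0)$.}
We use a fractional power, as in the classical proof of Kolmogorov's inequality for conjugate functions. Let $p:=1-1/\log T\in[\frac12,1)$, with the natural logarithm. Since $|\psi|\ge1/T$, we have $|\psi|^{-1}\le\rme\,|\psi|^{-p}$. Since $|\arg\psi|<\pi/2$,
\[
\Real\psi^{-p}\ge\cos(p\pi/2)\,|\psi|^{-p}\ge(1-p)\,|\psi|^{-p}.
\]
The binomial series $\psi^{-p}=\sum_{n\ge0}a_n\widehat\nu^{\,n}$ converges uniformly, and its coefficients $a_n=p(p+1)\cdots(p+n-1)/n!$ lie in $[0,1]$. Consequently,
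\begin{equation}\label{e:step3}
\int_{[-\pi,\pi]^d}\frac{\rmd\theta}{|\psi(\theta)|}\le\frac{\rme}{1-p}\,(2\pi)^d\sum_{n\ge0}a_n\nu^{*n}(0)\le\rme\,(2\pi)^d\,G(0)\log T .
\end{equation}
Together, \eqref{e:step1}, \eqref{e:step2} and \eqref{e:step3} give~\eqref{e:green}.
\end{proof}

\section{Deterministic Scouts on $\bbZ^d$}\label{s:det}

For a deterministic protocol, each weight $w(s)$ is $0$ or $1$. Proposition~\ref{prop:count} then says that at most $CN_j$ formations of a team of size $j$ assemble.

Lemma~\ref{lem:walk} is replaced by periodicity. If an isolated team repeats a formation, then from that point on its run is periodic up to a translation. The positions of a given scout at the occurrences of a given formation thus form an arithmetic progression, possibly constant or a single point. Such a progression has at most $2D+1$ distinct points in a box of radius $D$.

\subsection{Optimal Time}

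The following proposition is the deterministic lower bound of Theorem~\ref{thm:A}.

\begin{proposition}\label{prop:det}
If a deterministic protocol with $c$ scouts on $\bbZ^d$ is optimal and $d\ge2$, then $c\ge3$ and $d\le3\cdot2^{c-3}-1$.
\end{proposition}

\begin{proof}
We give three bounds on the numbers $Z=Z^{i,A}_m$ in Lemma~\ref{lem:cover}. Let $j=|A|$.

First, $Z\le CDN_j$, because each assembling formation accounts for at most $2D+1$ fresh times.

Second, $Z\le CD$ if $j\le2$. A lone scout has finitely many formations, so its trajectory lies in a bounded number of arithmetic progressions. The same holds for each member of a pair until their first contact. At that moment the pair is in one of finitely many formations. From each of these, either the pair is in contact infinitely often, and so repeats a formation, or it eventually behaves as two lone scouts. In both cases the trajectories lie in finitely many progressions. So an isolated pair visits $O(D)$ points of $B$, uniformly in its initial configuration. Since $d\ge2$, this also shows that $c\ge3$.

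Third, $Z\le CN_c$ if $j=c$. Indeed, the full team never repeats a formation, since otherwise all scouts would stay within a bounded distance of a line.

For an integer $M\ge D$, choose
\[
t_2=t_3:=M,\qquad t_{j+1}:=MN_j\quad(3\le j<c),\qquad t_{c+1}:=\max\{T,t_c\}.
\]
Then $MN_3=M^3$ and $MN_{j+1}=(MN_j)^2$ for $3\le j<c$. Hence $N_c=M^\gamma$ with $\gamma:=3\cdot2^{c-3}-1$. For every $j<c$, the first two bounds give $Z\le CDt_{j+1}/M$, and $t_{j+1}\le N_c$. Substituting in~\eqref{e:cover},
\[
|\cR_T\cap B|\le C\Big(\frac{DT}{M}+M^\gamma\Big).
\]

Let $B$ be centered at the origin. By optimality, $B\subseteq\cR_T$ for some $T=O(D^d)$. Take $M=LD$, where the constant $L$ is so large that the first term on the right contributes at most $|B|/2$. Then $D^d=O(D^\gamma)$, and so $d\le\gamma$.
\end{proof}

\subsection{Confined Scouts Have Few Configurations}

\begin{proposition}\label{prop:confined}
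Run a team of $k$ deterministic scouts in isolation from any configuration, and fix a box of radius $R\ge1$. There is a bound $g_k=O(R^{2^k-1})$ on the number of distinct configurations that occur before some scout is outside the box.
\end{proposition}

A local protocol visits all of $\{-D,\dots,D\}^d$ while confined to a box of radius $O(D)$. The proposition gives $D^d=O(D^{2^c-1})$, which is the lower bound of Theorem~\ref{thm:C}.

\begin{proof}
We use induction on $k$, taking the $g_k$ to be integers. For $k=1$, there are $|\cS|$ formations, and each yields at most $2R+1$ configurations in the box. For $k\ge2$, set
\[
t_l:=\max\{g_ag_b:\ a,b\ge1,\ a+b\le l\},\qquad 2\le l\le k .
\]
The inequality $(2^a-2)(2^b-2)\ge0$ gives $(2^a-1)+(2^b-1)\le2^{a+b-1}$. Thus $t_l=O(R^{2^{l-1}})$ and $N_k=O(R^{2^k-2})$.

Let $n_*$ be the last time such that the configurations at times $0,\dots,n_*$ are distinct and lie in the box. No new configuration occurs after a repetition, so we must bound $n_*+1$.

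Suppose that the team does not assemble at some time $n\le n_*-t_k$. Then for some $l$, the contact graph on $[n,n+t_l]$ has at least $k-l+2$ components. Any two of them have sizes $a$ and $b$ with $a+b\le l$. During this interval each component follows its own isolated run and stays in the box. The interval contains more than $g_ag_b$ times, so the joint configuration of the two components repeats. Their isolated runs from time $n$ therefore never meet and never leave the box.

This holds for every two components. From time $n$ on, the run of the team is thus the union of the isolated runs of the components. If their sizes are $a_1,a_2,\dots$, it has at most $\prod_ig_{a_i}=O(R^{2^k-1})$ configurations. Hence $n_*-n=O(R^{2^k-1})$.

We conclude that the team assembles at all but $O(R^{2^k-1})$ of the times $0,\dots,n_*$. The remaining times have distinct configurations with assembling formations. There are at most $CN_k(2R+1)=O(R^{2^k-1})$ of these.
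\end{proof}

\section{Logarithmically Many Scouts Suffice}\label{s:upper}

All protocols in this section are deterministic. The scouts use disjoint sets of states, so they recognize one another. One of them is the \emph{leader} and executes a program with finite memory. The others are \emph{helpers}. A helper rests unless the leader, standing at the same point, instructs it to move; in particular, the leader can carry it.

Helpers move on their own only in the planar protocol and in Section~\ref{s:fewer}. For $d\ge3$, the optimal protocol is thus a single automaton with $\lceil\log_2d\rceil+1$ pebbles.

\subsection{Tours}

A \emph{frame} is a list of linearly independent vectors $v_1,\dots,v_K\in\{-1,0,1\}^d$. For $k\le K$, we identify $x\in\bbZ^k$ with $\sum_ix_iv_i$, so that $\bbZ^b\subseteq\bbZ^a$ when $b\le a$. While working in a frame, the leader moves only by the vectors $\pm v_i$ and tracks its $K$ coordinates modulo $3$. It can therefore compute any displacement that is known to lie in $\{-1,0,1\}^K$.

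A size parameter $r$ is stored as the length $\ell(r)$ of a \emph{ruler}. In the \emph{standard position} with \emph{base} $z$ and parameter $r$, the helper $P_1$ is at $z+\ell(r)v_1$. The leader, the helper $P_0$ and the other helpers in use are at $z$. We need the following operations.
\begin{itemize}
\item The leader can \emph{shift} the base by a vector in $\{-1,0,1\}^K$ in $O(\ell(r)+1)$ rounds. It walks to $P_1$, displaces it, returns, and displaces the helpers at the base. If $\ell(r)=r$, it can also change $r$ by one or test whether $r=0$ within this time.
\item With a third helper $P_2$, the leader can \emph{turn} a ruler of length $\ell\ge1$ to any nonzero direction $v\in\{-1,0,1\}^d$ in $O(\ell^2)$ rounds. It alternately moves $P_1$ one step toward $P_0$ and $P_2$ one step away from $P_0$ along $v$, until $P_1$ reaches $P_0$. Then $P_1$ and $P_2$ exchange roles.
\item The leader can \emph{swap} the ends of the ruler in $O(\ell)$ rounds. It carries all helpers at the base except $P_0$ to $P_1$, and then $P_0$ and $P_1$ exchange roles.
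\end{itemize}

\begin{definition}\label{def:tour}
A \emph{$k$-dimensional tour} is a program that starts and ends in the same standard position, with base $z$ and parameter $r$, and in between makes \emph{announcements}
\[
(x_0,\lambda_0),\dots,(x_{N-1},\lambda_{N-1})
\]
that depend only on $r$. Here $x_i\in\bbZ^k$, and the \emph{labels} $\lambda_i$ come from a finite set independent of $r$. At the $i$-th announcement the leader stands at $z+x_i$ and knows $\lambda_i$. All helpers are then at rest, so the program can be interrupted and resumed. We require that
\begin{enumerate}
\item[(T1)] the pairs $(x_i,\lambda_i)$ are distinct;
\item[(T2)] $x_0=0$ and $\|x_{i+1}-x_i\|\le1$ for $0\le i<N$, where $x_N:=0$ and the norm is that of $\bbZ^k$.
\end{enumerate}
\end{definition}

A tour ignores all scouts other than its own helpers. When one tour is a subroutine of another, we say that it runs \emph{silently} if its announcements are not passed on as announcements of the outer tour. For a tour $U$, let $U(r)$ be the set of announced points and $N_U$ the number of announcements. Let $T_U$ be the largest running time over the parameters up to $r$.

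\subsection{One More Scout Doubles the Dimension}

By (T1), a helper left at an announced point, together with one remembered label, identifies an announcement. This helper can therefore act as a loop counter. In part (ii) of the next lemma it also preserves the value of $r$, which frees the ruler to act as a second counter.

\begin{lemma}\label{lem:double}
Let $U$ and $V$ be tours of dimensions $a\ge1$ and $b\le a$, which use the same ruler and at most $p$ helpers each.
\begin{enumerate}
\item[(i)] There is a tour of dimension $a+b$ with $p+1$ helpers that announces the points of $U(r)\times V(r)$. It makes $N_UN_V$ announcements and takes time $O\big(N_V(T_U+T_V+\ell(r)+1)\big)$.
\item[(ii)] Suppose that $\ell(r)=r$ for all $r\ge0$. There is a tour of dimension $a+1+b$ with $p+1$ helpers that announces all $(x,h,y)$ with $0\le h\le r$, $x\in U(r-h)$ and $y\in V(r)$. It takes time $O\big(N_V(r+1)(T_U+T_V+r+1)\big)$.
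\end{enumerate}
\end{lemma}

\begin{proof}
Call the new helper the \emph{marker}. Let $(y_i,\mu_i)$, $0\le i<N$, be the announcements of $V$ with parameter $r$. For $y\in\bbZ^b$, let $\bar y$ denote the same vector placed in the last $b$ coordinates of the new tour. Thus $\bar y=(0,y)$ in part (i) and $\bar y=(0,0,y)$ in part (ii). The vector $y$ itself lies in the first $b\le a$ coordinates, which is where $V$ is always run.

The new tour has stages $i=0,\dots,N-1$. At the beginning of stage $i$, the following holds.
\begin{quote}
The scouts other than the marker are in standard position with base $z+\bar y_i$ and parameter $r$. The marker is at $z+\bar y_i+y_i$. The leader remembers $\mu_i$.
\end{quote}
For $i=0$ this is the initial position, after one silent run of $V$ to learn $\mu_0$.

\smallskip\noindent\emph{Advancing the marker.}
Each stage ends with the following step, started from the position just described. The leader runs $V$ silently until it makes an announcement with label $\mu_i$ while standing on the marker. By (T1), this is the $i$-th announcement. It picks up the marker and carries it to the next announcement, or to the end of $V$ if there is none. By (T2), it has then computed $\delta:=y_{i+1}-y_i$.

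If there is a next announcement, the leader stores its label $\mu_{i+1}$, moves by $\bar\delta$, drops the marker, and moves back. It completes $V$, ignoring the marker, and shifts the base by $\bar\delta$. This sets up stage $i+1$. If there is no next announcement, it shifts the base by $\bar\delta$, taking the marker along, and stops. Since $y_N=0$, all scouts are then in their original standard position. The whole step takes $O(T_V+\ell(r)+1)$ rounds.

\smallskip\noindent\emph{Part (i).}
In stage $i$, the leader runs $U$ and then advances the marker. Whenever $U$ announces $(x,\lambda)$, the new tour announces the point $(x,y_i)$ with label $(\mu_i,\lambda)$. Conditions (T1) and (T2) follow from the same conditions for $U$ and $V$, and the stated bounds are immediate.

\smallskip\noindent\emph{Part (ii).}
Say that the scouts are in \emph{layer $h$} when the base is $z+(0,h,y_i)$ and the parameter is $r-h$. Passing to an adjacent layer requires a shift by $\pm v_{a+1}$ and a change of the parameter by one. The marker stays where it is. Stage $i$ has three parts.
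\begin{enumerate}
\item \emph{Ascent.} Starting in layer $0$, run $U$ in the current layer $h$. Whenever $U$ announces $(x,\lambda)$, announce $(x,h,y_i)$ with label $(\mu_i,\uparrow,\lambda)$. If the parameter is positive, go to layer $h+1$ and repeat. The ascent ends in layer $r$.
\item \emph{Descent.} In the current layer $h$, announce $(0,h,y_i)$ with label $(\mu_i,\downarrow)$, and run $V$ silently. If the marker is not seen at any announcement of $V$, go to layer $h-1$ and repeat.
\item Advance the marker.
\end{enumerate}

The $(a+1)$-st coordinate of the marker, relative to $z$, is zero. So it is not seen at any announcement of $V$ in a layer $h>0$. In layer $0$ the parameter is $r$, and the marker is seen because $V$ announces $y_i$. The descent thus stops exactly in layer $0$, with the parameter restored.

An announcement determines $(y_i,\mu_i)$, and hence the stage. It also determines the layer and the part of the stage, and during the ascent it determines the announcement of $U$. This gives (T1). Each run of $U$ first announces $0$ and last announces a point of norm at most one. Between such runs, and during the descent, $h$ and $y_i$ change by at most one in each coordinate. The final announcement is $(0,0,y_{N-1})$. This gives (T2).

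Each stage passes through $2(r+1)$ layers and spends $O(T_U+T_V+r+1)$ rounds in each, which gives the time bound.
\end{proof}

\subsection{An Optimal Protocol}

In this subsection $\ell(r)=r$.

\begin{proposition}\label{prop:simplex}
For every $k\ge1$ there is a $k$-dimensional tour with $\lfloor\log_2k\rfloor+2$ helpers that announces every point of
\[
\Delta_k(r):=\{x\in\bbZ^k_{\ge0}:\ x_1+\dots+x_k\le r\}.
\]
It takes time $O((r+1)^k)$ and keeps all its scouts within distance $O(r+1)$ of the initial base.
\end{proposition}

\begin{proof}
In dimension $0$, use the tour that announces the base once. For $k=1$, the leader walks from $P_0$ to $P_1$ and back, announcing $(0,+),\dots,(r,+),(r,-),\dots,(0,-)$.

For $k\ge2$, apply Lemma~\ref{lem:double}(ii) to the tours of dimensions $a:=\lfloor k/2\rfloor$ and $b:=k-1-a\le a$. The number of helpers is $\lfloor\log_2a\rfloor+3=\lfloor\log_2k\rfloor+2$. If $(x,h,y)\in\Delta_k(r)$, then $x\in\Delta_a(r-h)$ and $y\in\Delta_b(r)$, so this point is announced. As $N_V=O((r+1)^b)$, the time is $O((r+1)^{b+1+a})$. The base and the marker move at most $O(r+1)$ away from $z$, so the distance bound also follows by induction.
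\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:A} and~\ref{thm:C}]
The protocol has phases $r=1,2,\dots$, and phase $r$ visits all points of $\ell_1$ norm $r$. We show that this can be done in $O(r^{d-1})$ rounds, within distance $O(r)$ of the origin. The protocol is then optimal and local. Let $e_1,\dots,e_d$ be the standard basis.

Suppose that $d\ge3$. The tour of dimension $d-1$ from Proposition~\ref{prop:simplex} uses
\[
\lfloor\log_2(d-1)\rfloor+2=\lceil\log_2d\rceil+1\ge3
\]
helpers, so the ruler can be turned. Phase $r$ begins with the base at the origin and a ruler of length $r$. For each $\sigma\in\{-1,1\}^d$, the leader does the following.
\begin{enumerate}
\item It turns the ruler to $\sigma_de_d$ and swaps its ends. The base is now $r\sigma_de_d$.
\item It turns the ruler to $v_1$ and runs the tour in the frame $v_i:=\sigma_ie_i-\sigma_de_d$, $1\le i<d$.
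\item It turns the ruler to $-\sigma_de_d$ and swaps its ends. The base is again the origin.
\end{enumerate}
The points $r\sigma_de_d+\sum_ix_iv_i$ with $x\in\Delta_{d-1}(r)$ are exactly the points of $\ell_1$ norm $r$ in the closed orthant of $\sigma$. Finally, the leader lengthens the ruler by one. The phase takes $O(r^2+r^{d-1})=O(r^{d-1})$ rounds, and the protocol uses $\lceil\log_2d\rceil+2$ scouts.

For $d=2$, three deterministic scouts are known to suffice~\cite{ELSUW}; we include a protocol to verify the time bound. Keep $P_0$ at the origin. Let the leader and $P_1$ be at $re$, where $e$ is an axis direction, and let $e'$ be the next axis direction counterclockwise. The helper $P_1$ moves by $e'-e$ in every second round, while the leader walks to $P_0$ and then outward along $e'$. They next meet at $re'$, after $2r$ rounds. In four such quarter turns, $P_1$ visits all points of $\ell_1$ norm $r$. Then both scouts take one step outward.
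\end{proof}

\subsection{Fewer Scouts}\label{s:fewer}

To save scouts, we start the doubling from a tour that is slow but already has high dimension. Fix $m\ge1$. The parameter $r\ge2$ is now a power of two, and $\ell(r):=r^m$.

We use the stack of Dobrev et al.~\cite{DNOP}. If a helper is at distance $S\ge1$ from $P_0$ along $v_1$, then the leader can double $S$, or halve it when it is even, in $O(S)$ rounds. To do so, the two start together. The leader runs to $P_0$ and back, while the helper moves away from $P_0$ or toward it at speed $1/3$. They meet again at distance $2S$ or $S/2$, respectively.\footnote{For doubling, the helper moves in the first of every three rounds, and for halving it moves in the last.} The leader can also find the parity of $S$, test whether $S=1$, and change $S$ by one. The binary digits of $S$ after the leading $1$ thus form a stack, with the least significant digit on top. Each push or pop costs $O(S)$ rounds.

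\begin{lemma}\label{lem:slow}
For $j\ge0$ and $1\le k\le2^jm$, there is a $k$-dimensional tour with $j+3$ helpers that announces every point of $\{0,\dots,r-1\}^k$. It makes $O(r^k)$ announcements and takes time $O(r^{k+m})$.
\end{lemma}

\begin{proof}
Let $j=0$. In the standard position, $P_1$ holds a stack of $m\log_2r$ zeros. Regard it as the interleaved digits of $m$ counters with values in $\{0,\dots,r-1\}$, with the low order digits on top. Move $P_2$ to distance one, so that it holds an empty stack.

A \emph{pass} transfers all digits from $P_1$ to $P_2$ and then back. Its cost is a geometric sum, equal to $O(r^m)$. In one pass, the leader can increase or decrease a given counter by one, or test whether it equals $0$ or $r-1$.

Define a closed walk on $\{0,\dots,r-1\}^k$ recursively. The walk of dimension $0$ is empty. The walk of dimension $k$ first performs the walk of dimension $k-1$. While $x_k<r-1$, it steps by $v_k$ and performs that walk again. Finally, it steps by $-v_k$ until $x_k=0$. This walk has $O(r^k)$ steps, leaves every point at least once, and uses each directed edge at most once.

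The leader shifts the base along this walk, together with both stacks, and keeps the coordinates of the base in the first $k$ counters. Each step costs $O(r^m)$ rounds. Before each step it announces the current base, with the direction of the step as the label. Conditions (T1) and (T2) hold. At the end all counters are zero, and returning $P_2$ to the base restores the standard position.

For $j\ge1$, we may assume that $k\ge2$. Apply Lemma~\ref{lem:double}(i) with $a=\lceil k/2\rceil$ and $b=\lfloor k/2\rfloor$, which are at most $2^{j-1}m$. The resulting tour makes $O(r^{a+b})$ announcements and takes time $O(r^b\cdot r^{a+m})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Inequality~\eqref{e:alpha} was proved in Section~\ref{s:main}. For the upper bound, take $j:=c-4$ and $m:=\lceil2^{-j}d\rceil\le d$. Lemma~\ref{lem:slow} gives a $d$-dimensional tour for $c$ scouts.

In phase $r=2,4,8,\dots$, the leader runs this tour from the origin in each of the $2^d$ frames $(\pm e_1,\dots,\pm e_d)$, turning the ruler as needed. It then doubles the ruler $m$ times. The phase visits every $x$ with $\|x\|<r$ and takes $O(r^{d+m}+r^{2m})=O(r^{d+m})$ rounds. Summing over the phases gives exponent $d+m$.

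For (i), let $q:=2^{1-c}$, so that $qd\ge4$. By~\eqref{e:alpha},
\[
\alpha-d\ge\frac{qd-2}{1-q}\ge\frac{qd}{2}=2^{-c}d .
\]
In the other direction, $\lceil2^{4-c}d\rceil\le17\cdot2^{-c}d$.

For (ii), letting $d\to\infty$ in~\eqref{e:alpha} gives $2^{c-1}\ge1+1/\epsilon$. Conversely, take $c:=\lceil\log_2(1/\epsilon)\rceil+5$. If $\epsilon d\ge2$, then $\lceil2^{4-c}d\rceil\le\epsilon d/2+1\le\epsilon d$. If $\epsilon d<2$, then $\lceil\log_2d\rceil+2\le c$, and Theorem~\ref{thm:A} provides an optimal protocol. (On $\bbZ$, two scouts moving in opposite directions are optimal.)
\end{proof}

\end{document}
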